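\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Br}{\mathit{Br}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
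\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Aut}{Aut}

\title{Siegel--Veech Constants for Cyclic Covers\\via One-Cylinder Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aulicino, Calderon, Matheus, Salter and Schmoll computed the $\area^s$-Siegel--Veech constant of every locus of cyclic branched covers of a stratum of translation surfaces. We give a short proof of their formula, for all strata, all degrees, all branching data and all $s\ge0$. We also reprove the classification of connected components on which it rests. The components are found using the Dehn twists visible on a single one-cylinder surface, without computing the integral monodromy group. The constants then come from an exact identity between counting functions, without any analysis of cusps.
\end{abstract}

\section{Introduction}

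By work of Veech \cite{Veech} and Eskin--Masur \cite{EM}, the number of cylinders on a generic translation surface grows quadratically with their length. The growth rates, called \emph{Siegel--Veech constants}, were computed for strata in \cite{EMZ}. For loci of cyclic branched covers of strata they were computed by Aulicino, Calderon, Matheus, Salter and Schmoll \cite[Theorem 14.1]{ACMSS}. The purpose of this paper is to give a short proof of that theorem, which is restated in full as Theorem~\ref{thm:formula}.

For a unit-area translation surface $X$ and $s\ge0$, put
\[
N_{\area^s}(X,L)=\sum_{w(C)<L}\area(C)^s .
\]
Here $C$ runs over the maximal cylinders in the complement of the zeros and marked points, and $w(C)$ is the circumference. On the unit-area locus $\cM$ of a connected invariant subvariety, $N_{\area^s}(X,L)/\pi L^2$ converges almost everywhere to a constant \cite{EM}. This constant is by definition $c_{\area^s}(\cM)$.

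\para{Averaging over covers}
Let $\cH$ be a component of a stratum of unit-area surfaces of genus $g\ge1$. The surfaces carry a nonempty labeled set $\cB=\{p_1,\dots,p_n\}$ of zeros and regular marked points, of orders $\kappa=(k_1,\dots,k_n)$. Fix $\delta=(d_1,\dots,d_n)\in(\Z/d\Z)^n$ with sum zero. Let $\cM_\delta$ be the space of connected $\Z/d\Z$-covers of surfaces in $\cH$ that are unbranched outside $\cB$ and have local monodromy $d_i$ at $p_i$. On each cover we mark the whole preimage of $\cB$ and rescale the area to one.

\begin{maintheorem}\label{thm:average}
Let $\cC$ be a component of $\cM_\delta$, and let $C$ be a cylinder on a surface $X\in\cH$. Among the covers of $X$ lying in $\cC$, let $\mu(e)$ be the proportion on which $C$ has exactly $e$ lifts. Then $\mu$ depends on neither $X$ nor $C$, and for all $s\ge0$,
\[
\frac{c_{\area^s}(\cC)}{c_{\area^s}(\cH)}=\frac1d\sum_{e\mid d}\mu(e)\,e^{3-s}.
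\]
\end{maintheorem}

Theorem~\ref{thm:formula} is the evaluation of this sum. One corollary from \cite{ACMSS} is already visible: for $s=3$ the ratio is $1/d$.

\para{Connected components}
To find $\mu$ we need the second main result of \cite{ACMSS}, which we also reprove. For $g\ge2$, call $\cH$ \emph{hyperelliptic} if forgetting the regular marked points gives $\cH^{hyp}(2g-2)$ or $\cH^{hyp}(g-1,g-1)$, and \emph{non-hyperelliptic} otherwise. The invariants $\psi$ and $b$ are given in Definitions~\ref{def:psi} and~\ref{def:b}.

\begin{maintheorem}[\cite{ACMSS}]\label{thm:components}
The space $\cM_\delta$ is connected, except possibly in the following two cases.
\begin{enumerate}
\item The degree $d$ is even, $\cH$ is non-hyperelliptic, and $\delta\equiv\kappa\pmod 2$. Then there are two components, distinguished by $\psi\in\Z/2\Z$.
\item The degree $d$ is even, $\cH$ is hyperelliptic, and $d_i$ is even at every regular marked point. Then the components are classified by $b$. With one zero, the values that occur are $1\le b\le g$. With two zeros, they are the integers $1\le b\le g+1$ having the parity of the local monodromy at either zero.
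\end{enumerate}
\end{maintheorem}

We call these the \emph{split cases}. The criterion in case 2 is the one used in the proofs of \cite[\S10]{ACMSS}. The $g+1$ orbits counted there for two zeros are shared between the two parities.

\para{The proof and earlier work}
The proof in \cite{ACMSS} first determines the monodromy group of a non-hyperelliptic component on relative homology. This uses Guti\'errez-Romo's solution of the Zorich conjecture \cite{GR}, the crossed homomorphism of Calderon--Salter \cite{CS}, and explicit surgeries. The hyperelliptic case uses \cite{ACampo,AMY}. The constants are then obtained by integrating over the cusps of the stratum, one configuration of homologous cylinders at a time.

None of these ingredients is used here. They are replaced by three observations.
\begin{itemize}
\item A one-cylinder surface carries a homology basis of cylinder cores $a,c_0,\dots,c_m$, with $a$ crossing every $c_i$ once. The twists about $a$ and $c_i$ generate a copy of $\mathrm{SL}_2(\Z)$. The Euclidean algorithm and the element $-I$ of these copies reduce the classification to $d=2$, for all strata at once.
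\item For $d=2$ and $\cH$ non-hyperelliptic, four of the $c_i$ produce enough transvections that two normalized covers with the same invariants differ by at most two of them.
\item Since $\mu$ is the same for all cylinders, one can sum the counting function over a fiber of $\cC\to\cH$ \emph{before} letting $L\to\infty$. It then no longer matters how cylinders are grouped into configurations.
\end{itemize}
Beyond the definition of the constants and elementary surface topology, we quote two facts. Every stratum component contains a one-cylinder surface \cite{KZ,Zorich}, and winding numbers define a quadratic form modulo $2$ \cite{Johnson}.

The statements, the invariants $\psi$ and $b$, and the plan of reducing modulo $2$ are due to \cite{ACMSS}. Our algebraic arguments are in the spirit of Janssen's theory of vanishing lattices \cite{Janssen}, where both the level-two subgroup and the special role of $E_6$ appear; see \cite{SSVZ,Seven} for orbits over $\F_2$. Our four curves, together with $a$ and $c_0$, take the place of $E_6$. Twists about curves dual to the sides of a polygon, and the conjugation rule \eqref{eq:rule}, are used in \cite{AMY,GR}. Summing over covers is standard when the base is a torus \cite{EMS,EKZ}. Counting functions are compared directly in \cite{FMZ}, in a situation where all cylinders lift alike, and in the heuristic of \cite[\S1]{ACMSS}. Identity \eqref{eq:exact} is a rigorous form of that heuristic.

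\para{Organization}
Part~\ref{part:setup} sets up the problem, Part~\ref{part:orbits} proves Theorem~\ref{thm:components}, and Part~\ref{part:SV} proves Theorems~\ref{thm:average} and~\ref{thm:formula}.

\part{Setup}\label{part:setup}

\para{Outline of Part~\ref{part:setup}}
Section~\ref{sec:covers} translates the problem into linear algebra. Section~\ref{sec:basis} chooses the base surface.

\section{Branched covers and monodromy}\label{sec:covers}

Let $X\in\cH$ and $\Lambda=H_1(X\setminus\cB;\Z)$, with intersection form $\pair{\cdot,\cdot}$. Write $v^*=\pair{v,\cdot}$. The small loops $\gamma_i$ about the $p_i$ span the radical of the form, subject only to $\sum\gamma_i=0$. The quotient by the radical is the unimodular lattice $H_1(X;\Z)$.

Let $\cA_\delta$ be the set of homomorphisms $\beta:\Lambda\to\Z/d\Z$ with $\beta(\gamma_i)=d_i$ for all $i$. Any two differ by some $v^*$. The covers $X_\beta\in\cM_\delta$ of $X$ correspond to the surjective, or \emph{primitive}, $\beta\in\cA_\delta$. The map $\cM_\delta\to\cH$ is a finite orbifold covering. Its components therefore correspond to the orbits of primitive vectors under the monodromy group $\Gamma\le\Aut(\Lambda)$ of $\cH$, acting by precomposition.

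For $v\in\Lambda$ put $T_v(x)=x+\pair{v,x}v$, so that
\begin{equation}\label{eq:twist}
\beta T_v=\beta+\beta(v)\,v^*.
\end{equation}
If $c$ is the core of a cylinder, then $T_c\in\Gamma$, since a full shear of the cylinder is a loop in $\cH$.

\para{Coordinates adapted to a cylinder}
A core curve $c$ is simple and has nonzero period, so it is nonseparating. Choose $u_1=c,u_2,\dots,u_{2g}\in\Lambda$ lifting a basis of $H_1(X;\Z)$. Then
\begin{equation}\label{eq:coords}
\cA_\delta\longrightarrow(\Z/d\Z)^{2g},\qquad \beta\longmapsto x=(\beta(u_1),\dots,\beta(u_{2g}))
\end{equation}
is a bijection with $x_1=\beta(c)$. The vector $\beta$ is primitive exactly when $x$ is nonzero modulo each prime dividing $\gcd(\delta):=\gcd(d_1,\dots,d_n,d)$.

\section{A basis of cylinders}\label{sec:basis}

\begin{lemma}\label{lem:basis}
Some $X\in\cH$ has cylinder cores $a,c_0,\dots,c_m$ that form a basis of $\Lambda$ and satisfy $\pair{a,c_i}=1$ and $\pair{c_0,c_i}=0$ for all $i$. If $\cH$ is non-hyperelliptic, then after renumbering $c_1,\dots,c_m$ we also have
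\begin{equation}\label{eq:four}
\pair{c_1,c_2}=\pm1,\qquad \pair{c_3,c_4}=\pm1,\qquad \pair{c_3,c_1}=\pair{c_3,c_2}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Every component of a stratum without regular marked points contains a surface consisting of one horizontal cylinder and its boundary \cite{KZ,Zorich}. For tori this is clear. Regular marked points move freely, so we may place them on that boundary and obtain a one-cylinder surface $X\in\cH$.

Each horizontal saddle connection appears once on the top of the cylinder and once on the bottom. Label them $0,1,\dots,m$ in order along the top. Cut the cylinder along a segment joining the left endpoints of the two copies of $0$, to get a parallelogram. Let $a$ be the horizontal core. Let $c_i$ be the upward segment in the parallelogram joining the midpoints of the two copies of $i$; it closes up to a regular closed geodesic. These curves are dual to the basis of $H_1(X,\cB;\Z)$ given by the sides, so they form a basis of $\Lambda$. Each $c_i$ meets $a$ once. Say that $i$ \emph{crosses} $j$ if these labels appear in opposite orders on the top and the bottom. Then $c_i$ meets $c_j$ once if $i$ crosses $j$, and not at all otherwise. No label crosses $0$.

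Now let $\cH$ be non-hyperelliptic. Marked points only subdivide the labels, so we may assume there are none. The bottom row then has two properties.
\begin{enumerate}
\item[(i)] Read cyclically, it never has $r+1$ directly after $r$ (with labels modulo $m+1$). Otherwise their common endpoint would have cone angle $2\pi$.
\item[(ii)] It is not $0,m,\dots,1$. Otherwise a half-turn of the cylinder would induce an involution of $X$ with quotient a sphere and with one orbit of zeros, and $\cH$ would be hyperelliptic.
\end{enumerate}
By (ii), some $r\ge1$ precedes $r+1$ on the bottom. By (i), some $j$ lies between them. This $j$ crosses exactly one of $r$ and $r+1$; call that one $i$ and the other $h$. Then $h$ crosses neither $i$ nor $j$. If $h$ crosses some $l$, then $(i,j,h,l)$ gives \eqref{eq:four}.

If $h$ crosses nothing, the bottom row consists of $0$, an arrangement of $1,\dots,h-1$, then $h$, and an arrangement of $h+1,\dots,m$. By (i), neither arrangement is empty or increasing. A crossing pair from each gives \eqref{eq:four}.
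\end{proof}

\part{Structure of orbits}\label{part:orbits}

\para{Outline of Part~\ref{part:orbits}}
Section~\ref{sec:mod2} reduces the classification to $d=2$. Sections~\ref{sec:nonhyp} and~\ref{sec:hyp} settle that case, and find how often a cover is trivial along a given cylinder. Whenever $a$ and the $c_i$ appear, the base surface is the one from Lemma~\ref{lem:basis}.

\section{Orbits (I): reduction modulo 2}\label{sec:mod2}

\subsection{Statement of results}

\begin{proposition}[Reduction to $d=2$]\label{prop:mod2}
Let $\beta,\beta'\in\cA_\delta$ be primitive. If $d$ is odd or $g=1$, they lie in the same $\Gamma$-orbit. If $d$ is even, they lie in the same orbit if and only if their reductions modulo $2$ do.
\end{proposition}

\subsection{Proofs}

The plane $P_i=\Z a\oplus\Z c_i$ is unimodular, so $\Lambda=P_i\oplus P_i^\perp$. The twists $T_a$ and $T_{c_i}$ fix $P_i^\perp$ and act on $P_i$ as the elementary generators of $\mathrm{SL}_2(\Z)$.

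\begin{lemma}\label{lem:euclid}
Every primitive $\beta$ can be moved by $\Gamma$ so that $\beta(a)=1$. If $d$ is even and $\beta(a)$ is odd, this can be done without changing $\beta$ modulo $2$.
\end{lemma}

\begin{proof}
Let $(x,y)=(\beta(a),\beta(c_i))$ and $e=\gcd(x,y,d)$. We can add any multiple of one entry to the other, without changing $\beta$ on $P_i^\perp$. The Euclidean algorithm leads to a pair $(h,0)$, where $h$ and $e$ generate the same subgroup of $\Z/d\Z$. We continue with
\[
(h,0)\to(h,e)\to(e,e)\to(e,0).
\]
If $d$ is even and $x$ is odd, one of the last two pairs is congruent to $(x,y)$ modulo $2$, and we stop at that one. In all cases $\beta(a)$ has been replaced by $e$.

Repeat this, with varying $i$, as long as $\gcd(\beta(a),d)$ can be decreased. At the end this number divides every $\beta(c_i)$, so it is $1$ by primitivity. One more application gives $\beta(a)=1$.
\end{proof}

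\begin{proof}[Proof of Proposition~\ref{prop:mod2}]
By Lemma~\ref{lem:euclid} we may assume $\beta(a)=\beta'(a)=1$. If $g=1$, then $\beta'-\beta$ is a multiple of $a^*$, and a power of $T_a$ takes $\beta$ to $\beta'$.

If $d$ is even and the reductions lie in one orbit, move $\beta$ so that $\beta\equiv\beta'\pmod2$. Then restore $\beta(a)=1$ by the second part of the lemma. For either parity of $d$, the difference $\beta'-\beta$ is now a homomorphism from the free abelian group $H_1(X;\Z)/\Z a$ to $2(\Z/d\Z)$. Hence $\beta'=\beta+2v^*$ for some $v\in a^\perp$.

The element $J_i=(T_aT_{c_i})^3\in\Gamma$ acts as $-I$ on $P_i$ and as $I$ on $P_i^\perp$. Thus for every $\alpha\in\cA_\delta$,
\[
\alpha J_i=\alpha+2\alpha(a)\,c_i^*-2\alpha(c_i)\,a^*,\qquad (\alpha J_i)(a)=-\alpha(a).
\]
Whenever $\alpha(a)=1$, it follows that
\[
\alpha T_a=\alpha+a^*,\qquad \alpha J_iJ_0\in\alpha+2(c_i-c_0)^*+\Z a^*.
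\]
So adding $a^*$ or $2(c_i-c_0)^*$ preserves both the orbit of $\alpha$ and the condition $\alpha(a)=1$. Since $a$ and the $c_i-c_0$ span $a^\perp$, we can pass from $\beta$ to $\beta+2v^*$. The converse is clear.
\end{proof}

\section{Orbits (II): the non-hyperelliptic case}\label{sec:nonhyp}

In this section and the next, $d=2$, homology has coefficients in $\F_2$, and $\Gamma_2$ is the reduction of $\Gamma$.

\subsection{The $\psi$ invariant}

A \emph{quadratic form} is an $\F_2$-valued function with $Q(x+y)=Q(x)+Q(y)+\pair{x,y}$. By \cite{Johnson}, there is a quadratic form $q$ on $H_1(X\setminus\cB)$ whose value on a simple closed curve is one plus its winding number relative to the horizontal direction. Winding numbers are constant along paths in $\cH$, so $\Gamma_2$ preserves $q$. We have $q(c)=1$ for every cylinder core $c$, and $q(\gamma_i)=k_i$.

For a quadratic form $Q$ on $H_1(X)$, the Arf invariant is $\Arf(Q)=\sum Q(x_i)Q(y_i)$, computed in any symplectic basis. Taking $x_1=u$ when $u\ne0$ shows that
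\begin{equation}\label{eq:arf}
\Arf(Q+u^*)=\Arf(Q)+Q(u).
\end{equation}

\begin{definition}[$\psi$ invariant]\label{def:psi}
Suppose $\delta\equiv\kappa\pmod 2$. For $\beta\in\cA_\delta$, the form $q+\beta$ vanishes on the radical and descends to $H_1(X)$. Put $\psi(\beta)=\Arf(q+\beta)$. Put $\tau(\beta)=1$ if all $k_i$ are even and $\psi(\beta)=\Arf(q)$, and $\tau(\beta)=0$ otherwise.
\end{definition}

Both are locally constant on $\cM_\delta$. Applying \eqref{eq:arf} on the complement of a disk containing $\cB$ shows that $\psi$ is the invariant of \cite[\S7]{ACMSS}.

\subsection{Statement of results}

\begin{proposition}[$d=2$, non-hyperelliptic]\label{prop:nonhyp}
Let $\cH$ be non-hyperelliptic. If $\delta\not\equiv\kappa$, the nonzero elements of $\cA_\delta$ form one orbit. If $\delta\equiv\kappa$, they form two orbits, distinguished by $\psi$. In the latter case, for any cylinder core $c$ on any $X\in\cH$, the proportion of an orbit with $\beta(c)=0$ is
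\begin{equation}\label{eq:rho1}
\rho=\frac{2^{2g-2}-\tau}{2^{g-1}(2^g+(-1)^\psi)-\tau}.
\end{equation}
\end{proposition}

\subsection{Proofs}

Let $v_i=c_i+c_0$, and let $U$ be the span of $v_1,\dots,v_m$. This is the orthogonal complement of $\{a,c_0\}$. So $U$ contains the $\gamma_i$, and $a^\perp=U\oplus\F_2a$. For $u\in U$, exactly one of $u$ and $u+a$ has $q=1$, namely
\[
\hat u=u+(q(u)+1)a .
\]

\begin{lemma}\label{lem:transvections}
If $u\in U$ and $u^*\ne0$, then $T_{\hat u}\in\Gamma_2$.
\end{lemma}

\begin{proof}
If $q(x)=q(y)=\pair{x,y}=1$, then $q(x+y)=1$ and $T_{x+y}=T_xT_yT_x^{-1}$. So the set $D=\{u\in U: T_{\hat u}\in\Gamma_2\}$ obeys the rule
\begin{equation}\label{eq:rule}
u,u'\in D\ \text{ and }\ \pair{u,u'}=1\quad\Longrightarrow\quad u+u'\in D .
\end{equation}
Apply the same identity first to $a$ and $c_j$, and then to $c_i$ and whichever of $c_j$, $c_j+a$ pairs nontrivially with it. This gives $c_i+c_j\in D$ for all $i,j\ge0$. That is, $D$ contains $0$, every $v_i$, and every $v_i+v_j$.

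\emph{Step 1: $D$ contains the span $E$ of $v_1,\dots,v_4$.}
We have $\pair{v_i,v_j}=\pair{c_i,c_j}$. By \eqref{eq:four} the Gram matrix of $E$ has Pfaffian $1$, so $E$ is nondegenerate. We have found $11$ of the $16$ elements of $E$ in $D$, and \eqref{eq:rule} gives a twelfth, $v_1+(v_2+v_3)$. Suppose $u\in E\setminus D$. The eight $x\in E$ with $\pair{u,x}=1$ form four pairs $\{x,x+u\}$. At most three elements of $E$ other than $u$ lie outside $D$, so one of these pairs lies in $D$. Then \eqref{eq:rule} gives $u\in D$, a contradiction.

\emph{Step 2: $D$ contains $U\setminus E^\perp$.}
Write $U=E\oplus E^\perp$. Let $z\in E^\perp$ and let $x,x'\in E$ be nonzero. Then $z+x\in D$ implies $z+x'\in D$. Indeed, if $\pair{x,x'}=1$, use \eqref{eq:rule} to add $x+x'$. Otherwise, pass through an element of $E$ that pairs nontrivially with both.

Let $K$ be the set of $z\in E^\perp$ such that $z+x\in D$ for some, hence every, nonzero $x\in E$. Given $z,z'\in K$, choose distinct nonzero $x,x'\in E$ with $\pair{x,x'}=1+\pair{z,z'}$, as we may since $\dim E=4$. Applying \eqref{eq:rule} to $z+x$ and $z'+x'$ gives $z+z'\in K$. Moreover, $K$ contains the $E^\perp$-component of each $v_i$, because $v_i$ and $v_i+v_1$ lie in $D$ and at least one of them has nonzero $E$-component. These components span $E^\perp$, so $K=E^\perp$.

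Finally, let $u\in E^\perp$ with $u^*\ne0$. Choose $z\in E^\perp$ with $\pair{u,z}=1$. By Step 2, $z+v_1$ and $u+z+v_1$ lie in $D$, and \eqref{eq:rule} gives $u\in D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonhyp}]
Let $\beta,\beta'\in\cA_\delta$ be nonzero, with $\psi(\beta)=\psi(\beta')$ if $\delta\equiv\kappa$. By Lemma~\ref{lem:euclid}, assume $\beta(a)=\beta'(a)=1$. After replacing $\beta'$ by $\beta'T_a=\beta'+a^*$ if necessary, we have $\beta'=\beta+u^*$ with $u\in U$. We may assume $u^*\ne0$.

We can arrange that $(q+\beta)(u)=0$. If $\delta\equiv\kappa$, this holds by \eqref{eq:arf}. Otherwise $(q+\beta)(\gamma_i)=1$ for some $i$, and we replace $u$ by $u+\gamma_i$ if necessary. Now $\beta(\hat u)=\beta(u)+q(u)+1=1$. By \eqref{eq:twist}, $\beta T_{\hat u}=\beta+\hat u^*$, which is $\beta'$ or $\beta'T_a$. By Lemma~\ref{lem:transvections}, $\beta$ and $\beta'$ lie in one orbit.

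For the count, let $\delta\equiv\kappa$ and let $X\in\cH$ be arbitrary. The map $\beta\mapsto Q=q+\beta$ is a bijection from $\cA_\delta$ to the quadratic forms on $H_1(X)$. Such a form takes arbitrary values on a symplectic basis, which we choose with $x_1=c$. Since $\sum_Q(-1)^{\Arf(Q)}=2^g$, exactly $2^{g-1}(2^g+(-1)^\psi)$ forms have Arf invariant $\psi$. The condition $\beta(c)=0$ means $Q(x_1)=1$. Under it, $Q(y_1)$ is determined by $\psi$ and the remaining values, which leaves $2^{2g-2}$ forms. The vector $\beta=0$ must be removed from both counts exactly when $\tau=1$. In particular, both values of $\psi$ occur.
\end{proof}

\section{Orbits (III): the hyperelliptic case}\label{sec:hyp}

\subsection{The $b$ invariant}

Let $\cH$ be hyperelliptic. Let $\cZ$ be the set of zeros of positive order of $X\in\cH$, and let $\iota$ be the hyperelliptic involution. The quotient by $\iota$ is a double cover $X\setminus\cZ\to\C$, branched over a set $\cW$ of $\Br=2g+|\cZ|$ points. Taking full preimages of chains gives the classical map
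\begin{equation}\label{eq:subsets}
\{\text{even subsets of }\cW\}=H_1(\C,\cW)\longrightarrow H_1(X\setminus\cZ).
\end{equation}
The preimage of a simple path through the points of $\cW$ is a chain of $\Br-1$ circles, onto which $X\setminus\cZ$ deformation retracts. Hence \eqref{eq:subsets} is an isomorphism, and it identifies the intersection form with $|Y\cap Y'|\bmod 2$. It is compatible with transport along paths in $\cH$, so $\Gamma_2$ acts on $H_1(X\setminus\cZ)$ through permutations of $\cW$.

\begin{definition}[$b$ invariant]\label{def:b}
Suppose $d_i=0$ at every regular marked point. Then $\beta\in\cA_\delta$ descends to $H_1(X\setminus\cZ)$. So $\beta(Y)=|Y\cap S|\bmod2$ for a set $S\subset\cW$, which is unique up to complement. Put $b(\beta)=\min(|S|,\Br-|S|)$.
\end{definition}

If $\beta$ is dual to a lift of a simple arc from infinity to infinity, then $S$ is the set of branch points on one side of that arc. Thus $b$ is the invariant of \cite[\S10]{ACMSS}.

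\subsection{Statement of results}

\begin{proposition}[$d=2$, hyperelliptic]\label{prop:hyp}
If $d_i=1$ at some regular marked point, then $\cA_\delta$ is one orbit. Otherwise the nonzero orbits are classified by $b$, with the values listed in Theorem~\ref{thm:components}. In the latter case, for any cylinder core $c$ on any $X\in\cH$, the proportion of an orbit with $\beta(c)=0$ is
\begin{equation}\label{eq:rho2}
\rho=1-2\binom{\Br-2}{b-1}\Big/\binom{\Br}{b}.
\end{equation}
\end{proposition}

\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
Pushing a regular marked point $p_i$ around a loop $v$ is a loop in $\cH$, and it adds $d_iv^*$ to $\beta$. The class of $v$ in $H_1(X)$ is arbitrary, which proves the first claim.

Next we show that, under \eqref{eq:subsets}, every cylinder core $c$ is a two-element set. Choose the geodesic $c$ to miss the fixed points of $\iota$. Then $\iota c$ is parallel to $c$, and it is distinct from $c$, since otherwise $\iota$ would reverse $c$ and fix a point on it. So $c$ projects injectively onto the boundary of a disk in $\C$. The preimage of this disk is flat, with geodesic boundary and no cone points, so it has Euler characteristic zero. By Riemann--Hurwitz the disk contains exactly two points of $\cW$. Its preimage is then an annulus, and $c$ is homologous to the preimage of an arc joining these two points.

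It follows that $T_c$ acts as the transposition of the two points. The pairs given by $a,c_0,\dots,c_m$ span all even subsets, so they are the edges of a connected graph on $\cW$. Therefore $\Gamma_2$ induces every permutation of $\cW$, and $b$ classifies the orbits.

With one zero, the loop about it is null-homologous in $X\setminus\cZ$, and every $S$ is allowed. With two zeros, the loop about either is the nonzero element $\cW$ of the radical, so $\delta$ prescribes the parity of $|S|$. This gives the listed values of $b$. Finally, as $S$ runs over the $b$-element subsets, each vector of the orbit occurs equally often. We have $\beta(c)=1$ exactly when $S$ contains one of the two points of $c$ and not the other, which gives \eqref{eq:rho2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
Let $d$ be arbitrary again. For even $d$, define $\psi$, $\tau$ and $b$ by reducing modulo $2$. By \eqref{eq:coords} and the Chinese remainder theorem, every nonzero vector modulo $2$ with local monodromy $\delta\bmod 2$ lifts to a primitive element of $\cA_\delta$. The theorem now follows from Propositions~\ref{prop:mod2}, \ref{prop:nonhyp} and~\ref{prop:hyp}.
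\end{proof}

\part{The Siegel--Veech constants}\label{part:SV}

\para{Outline of Part~\ref{part:SV}}
Section~\ref{sec:average} proves Theorem~\ref{thm:average}, and Section~\ref{sec:formula} evaluates the sum in it.

\section{From orbits to cylinder counts}\label{sec:average}

Write $d=d_{rel}d_{abs}$, where $d_{abs}$ is the largest divisor of $d$ coprime to $\gcd(\delta)$. Let $d'_{rel}$ and $d'_{abs}$ be the odd parts of these factors, so that $d=2^kd'_{rel}d'_{abs}$ for some $k\ge0$.

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Let $\cO\subset\cA_\delta$ be the fiber of $\cC$ over $X$, and let $c$ be the core of $C$. On $X_\beta$ the cylinder $C$ has $e=\gcd(\beta(c),d)$ lifts. In the coordinates \eqref{eq:coords}, Theorem~\ref{thm:components} and the Chinese remainder theorem express $\cO$ as a product.
\begin{enumerate}
\item[(a)] If $\cM_\delta$ is connected, the factors are the primitive vectors modulo $d_{rel}$ and all vectors modulo $d_{abs}$.
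\item[(b)] In the split cases, the factors are the primitive vectors modulo $d'_{rel}$, all vectors modulo $d'_{abs}$, and all lifts modulo $2^k$ of one orbit modulo $2$. On the last factor, $x_1$ is even with probability $\rho$, given by \eqref{eq:rho1} or \eqref{eq:rho2}, and it is uniformly distributed within each parity class.
\end{enumerate}
In both cases the distribution of $x_1=\beta(c)$ does not involve $X$ or $C$. Hence neither does $\mu$.

Every cylinder of $X_\beta$ is a lift of a cylinder $C$ of $X$. If $C$ has $e$ lifts, each covers it with degree $d/e$. After rescaling to unit area, each lift has area $\area(C)/e$ and circumference $\sqrt d\,w(C)/e$. Exchanging the finite sums over covers and over cylinders gives, for every $X$ and every $L$,
\begin{equation}\label{eq:exact}
\frac1{|\cO|}\sum_{\beta\in\cO}N_{\area^s}(X_\beta,L)
=\sum_{e\mid d}\mu(e)\,e^{1-s}\,N_{\area^s}\Big(X,\frac{eL}{\sqrt d}\Big).
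\end{equation}
The finite covering $\cC\to\cH$ is linear in period coordinates, so it takes null sets to null sets. Thus for almost every $X$, the defining limit equals $c_{\area^s}(\cH)$ on $X$ and equals $c_{\area^s}(\cC)$ on every $X_\beta$ with $\beta\in\cO$. For such an $X$, divide \eqref{eq:exact} by $\pi L^2$ and let $L\to\infty$.
\end{proof}

\section{Main formula}\label{sec:formula}

\para{Notation}
Let $\Phi_r(N)$ be the number of primitive vectors in $(\Z/N\Z)^r$, and let $\Phi=\Phi_1$. Following \cite{ACMSS}, put
\begin{align*}
G_{s,g}(A,B)&=\frac{A}{\Phi_{2g}(A)}\Bigg(\sum_{f\mid A}\Phi_{2g-1}\Big(\frac Af\Big)\frac{\Phi(f)}{f^{4-2g-s}}\Bigg)\Bigg(\sum_{f\mid B}\frac{\Phi(f)}{f^{3-s}}\Bigg),\\
\xi_s(k)&=2^{k(2-s)+1}+\sum_{j=1}^{k-1}2^{j(2-s)}.
\end{align*}

\begin{theorem}[{\cite[Theorem 14.1]{ACMSS}}]\label{thm:formula}
Let $\cC$ be a component of $\cM_\delta$ and let $s\ge0$. The ratio $c_{\area^s}(\cC)/c_{\area^s}(\cH)$ has the following value.
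\begin{itemize}
\item In the split non-hyperelliptic case,
\[
\frac{2^{k(s-2)}}{d^{s-1}}\cdot\frac{2^{g-1}(2^{g-1}+(-1)^{\psi})+(2^{2g-2}-\tau)\,\xi_s(k)}{2^{g-1}(2^g+(-1)^{\psi})-\tau}\cdot G_{s,g}(d'_{rel},d'_{abs}).
\]
\item In the split hyperelliptic case,
\[
\frac{2^{k(s-2)}}{d^{s-1}}\Bigg(\xi_s(k)+2(1-\xi_s(k))\frac{\binom{\Br-2}{b-1}}{\binom{\Br}{b}}\Bigg)\,G_{s,g}(d'_{rel},d'_{abs}).
\]
\item Whenever $\cM_\delta$ is connected, and so in all remaining cases,
\[
d^{1-s}\,G_{s,g}(d_{rel},d_{abs}).
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:average}, the ratio is the mean of $\gcd(x_1,d)^{3-s}/d$ over $\cO$. This is the product of the corresponding means over the factors listed in (a) or (b). Modulo $N$, exactly $\Phi(f)$ residues $x_1$ have $\gcd(x_1,N)=N/f$.

\emph{All vectors modulo $B$.} Here $x_1$ is uniform, and the mean is
\[
\frac1{B^2}\sum_{f\mid B}\Phi(f)\Big(\frac Bf\Big)^{3-s}.
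\]

\emph{Primitive vectors modulo $A$.} If $\gcd(x_1,A)=A/f$, then $x$ is primitive exactly when $(x_2,\dots,x_{2g})$ is primitive modulo $A/f$. This leaves $f^{2g-1}\Phi_{2g-1}(A/f)$ choices, so the mean is
\[
\frac1{A\,\Phi_{2g}(A)}\sum_{f\mid A}\Phi(f)\,f^{2g-1}\,\Phi_{2g-1}\Big(\frac Af\Big)\Big(\frac Af\Big)^{3-s}.
\]
The product of these two means is $(AB)^{1-s}G_{s,g}(A,B)$. This proves the third formula.

\emph{Lifts modulo $2^k$ of an orbit modulo $2$.} The function $\gcd(x_1,2^k)^{3-s}$ equals $1$ on odd residues. Its mean over even residues is
\[
2^{1-k}\sum_{j=1}^k\Phi(2^{k-j})\,2^{j(3-s)}=\xi_s(k).
\]
So this factor contributes $2^{-k}(1-\rho+\rho\,\xi_s(k))$, and in the split cases the ratio is
\[
\frac{2^{k(s-2)}}{d^{s-1}}\,\big(1-\rho+\rho\,\xi_s(k)\big)\,G_{s,g}(d'_{rel},d'_{abs}).
\]
Substituting \eqref{eq:rho1} and \eqref{eq:rho2} gives the first two formulas.
\end{proof}

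\end{document}
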